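\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Sharp upper bounds for convex nonlocal functionals]
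{Sharp upper bounds for convex nonlocal functionals in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti, Pinamonti and Zhou compared the nonlocal functionals of Leoni--Spector
and Brezis--Nguyen with the $p$-energy in complete doubling spaces supporting a
Poincar\'e inequality. Their upper bounds require a gradient that is integrable
to a power larger than $p$. We find necessary and sufficient conditions, in
terms of the dyadic masses of the mollifiers and the measures of balls, for
these bounds to hold for all Sobolev or BV functions. In particular, the bound
for the Leoni--Spector functional with exponents $p,q$ holds for all mollifiers
exactly when $p>1$ and the local Assouad dimension of the measure is less than
$pq/(q-1)$. In $\R^n$ we determine, for all exponents, the radial mollifiers for
which the two functionals converge on the whole of $W^{1,p}$.
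\end{abstract}

\maketitle

\section{Introduction}

Let $\rho_i\ge 0$, $i\in\N$, be radial mollifiers on $\R^n$, that is,
\begin{equation}\label{eq:radial}
\int_0^\infty\rho_i(t)t^{n-1}\,dt=1,\qquad
\lim_{i\to\infty}\int_\delta^\infty\rho_i(t)t^{n-1}\,dt=0\quad\text{for every }\delta>0,
\end{equation}
and put $K_{r,n}:=\int_{\mathbb S^{n-1}}|\omega_1|^r\,d\omega$. Let
$1\le p<\infty$. By the theorem of Bourgain, Brezis and Mironescu \cite{BBM},
\[
\lim_{i\to\infty}\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho_i(|x-y|)\,dx\,dy
=K_{p,n}\int_\Om|\nabla f|^p\,dx
\]
for every $f\in W^{1,p}(\Om)$ on a smooth bounded domain. D\'avila \cite{Dav}
treated BV functions, and sharp conditions on nonradial kernels are found in
\cite{DDP,GS}. For versions in metric measure spaces, see
\cite{DS,Gor,HP,LPZ1}.

We are concerned with two variants, which we write directly in a metric measure
space $(X,d,\mu)$. Given $1<q<\infty$ and numbers $0<\eps_i\le1$ tending to
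zero, let
\begin{align*}
\Phi_{p,q,i}(f,\Om)&:=\int_\Om\left[\int_\Om\frac{|f(x)-f(y)|^{pq}}{d(x,y)^{pq}}
\rho_i(x,y)\,d\mu(x)\right]^{1/q}d\mu(y),\\
\Psi_{p,i}(f,\Om)&:=\left(\int_\Om\int_\Om\frac{|f(x)-f(y)|^{p+\eps_i}}{d(x,y)^{p+\eps_i}}
\rho_i(x,y)\,d\mu(x)\,d\mu(y)\right)^{p/(p+\eps_i)}.
\end{align*}
The first is due to Leoni and Spector \cite{LS1}, and the second to Brezis and
Nguyen \cite{BN}. In both, the inner exponent exceeds $p$, which makes upper
bounds delicate even in $\R^n$. The upper bound for $q>1$ in \cite{LS1} had an
error in its proof, and the corrigendum \cite{LS2} gives $\Gamma$-convergence
results. For $p=1$, Brezis and Nguyen \cite{BN} found examples where pointwise
convergence fails, and proved it under additional assumptions on $f$ or on the
mollifiers. Other Euclidean results on $\Phi_{p,q,i}$ concern special
mollifiers: see Spector \cite{Spe} for averages over balls, Mohanta \cite{Moh}
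for fractional kernels with $p>1$ and $pq$ below the Sobolev exponent, and
\cite{DGPYYZ,ZYY} for decreasing radial kernels and general outer norms.

From now on $X$ is complete, $\mu$ is doubling, $X$ supports a
$(1,p)$-Poincar\'e inequality, and $\Om\subset X$ is a nonempty bounded open
set. The energy $E_p(f,\Om)$ is $\int_\Om g_f^p\,d\mu$ if $p>1$ and
$\Vert Df\Vert(\Om)$ if $p=1$; it is infinite outside $N^{1,p}(\Om)$,
respectively $\BV(\Om)$. Definitions, including the conditions on the
mollifiers, are in Section \ref{sec:def}. Two of the three main theorems of
Lahti, Pinamonti and Zhou \cite{LPZ} give the following.

\begin{theorem}[\cite{LPZ}]\label{thm:LPZ}
Let the mollifiers satisfy \eqref{eq:LPZ}, and let $F_i$ be $\Phi_{p,q,i}$ or
$\Psi_{p,i}$. Then $E_p(f,\Om)\le C\liminf_{i\to\infty}F_i(f,\Om)$ for every
$f\in L^p(\Om)$. The estimate
\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}F_i(f,\Om)\le CE_p(f,\Om)
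\end{equation}
holds for $\Phi_{p,q,i}$ if $f\in N^{1,pq}(\Om)$ and $\Om$ is a $pq$-extension
domain. It holds for $\Psi_{p,i}$ if, for some $s>p$, $f\in N^{1,s}(\Om)$ and
$\Om$ is a strong $p$- and $s$-extension domain.
\end{theorem}

Because of the extra integrability, this does not characterize $N^{1,p}$ or
$\BV$. Our aim is to decide when \eqref{eq:upper} holds for every function of
finite energy. Write $q':=q/(q-1)$. We say that $\mu$ has \emph{growth exponent
$Q$} on $K\subset X$ if, for some $C_K<\infty$,
\[
\mu(B(x,R))\le C_K(R/t)^Q\mu(B(x,t))\quad\text{for all }x\in K,\ 0<t\le R\le1.
\]
The infimum of such $Q$ is the local Assouad dimension of $\mu$ on $K$.

\begin{theorem}\label{thm:all}
For $F_i=\Phi_{p,q,i}$ the following are equivalent.
\begin{enumerate}[(i)]
\item \eqref{eq:upper} holds for all $\Om$, all $f\in N^{1,p}(X)$, and all
mollifiers satisfying \eqref{eq:U}.
\item $\limsup_{i\to\infty}F_i(f,\Om)<\infty$ for all $\Om$, all
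$f\in N^{1,p}(X)$, and all mollifiers satisfying \eqref{eq:LPZ}.
\item $p>1$, and on every bounded set $\mu$ has a growth exponent $Q<pq'$.
\end{enumerate}
\end{theorem}

For an Ahlfors $Q$-regular measure, (iii) says that $p>1$ and $q(Q-p)<Q$.

Theorem \ref{thm:all} follows from a criterion for a given sequence of
mollifiers. It involves weights $d_{i,j}$, which represent the mass of $\rho_i$
at distances between $2^j$ and $2^{j+1}$. Condition \eqref{eq:U} says that this
mass is at most $d_{i,j}$; it is weaker than \eqref{eq:LPZ} and holds for all
radial mollifiers in $\R^n$. Condition \eqref{eq:L} is a matching lower bound.
Put $V_k(x):=\mu(B(x,2^k))$, and let $\vartheta:=1$ if $p=1$ and $\vartheta:=0$
if $p>1$. For a nonempty bounded set $K$, define
\begin{align*}
\alpha_i(K)&:=\vartheta\sum_{j\le0}d_{i,j}^{1/q}
+\sup_{x\in K,\ k\le0}\ \sum_{j=k}^0d_{i,j}^{1/q}\,2^{(k-j)p}
\left(\frac{V_j(x)}{V_k(x)}\right)^{1/q'},\\
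\beta_i(K)&:=\sup_{x\in K,\ k\le0}\ V_k(x)^{-\eps_i/p}\sum_{j\le k}d_{i,j}\,2^{\vartheta(k-j)\eps_i}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $(F_i,\kappa_i)$ be either $(\Phi_{p,q,i},\alpha_i)$ or $(\Psi_{p,i},\beta_i)$.
\begin{enumerate}[(a)]
\item Suppose \eqref{eq:U} holds and
$\kappa:=\limsup_{i\to\infty}\kappa_i(\Om)<\infty$. Then \eqref{eq:upper} holds
for every $f\in N^{1,p}(X)$, with $C$ independent of $\kappa$. If $p=1$, then also
\[
\limsup_{i\to\infty}F_i(f,\Om)\le C(1+\kappa)\Vert Df\Vert(\overline\Om)
\quad\text{for every }f\in\BV(X).
\]
\item Suppose \eqref{eq:L} holds and $\limsup_{i\to\infty}\kappa_i(K)=\infty$ for
some nonempty compact $K\subset\Om$. Then
$\limsup_{i\to\infty}F_i(f,\Om)=\infty$ for all $f$ in a residual subset of
$N^{1,p}(X)$.
\end{enumerate}
\end{theorem}

Thus, under \eqref{eq:U} and \eqref{eq:L}, the upper bound holds for all $\Om$
and all $f\in N^{1,p}(X)$ if and only if $\limsup_i\kappa_i(K)<\infty$ for all
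compact $K$. When this condition fails, some extra integrability is needed, but
the exponent $pq$ in Theorem \ref{thm:LPZ} can always be lowered.

\begin{theorem}\label{thm:s}
Let $p<s<pq$ be such that $X$ supports a $(pq,s)$-Poincar\'e inequality; such an
$s$ always exists. Then \eqref{eq:upper} holds for $F_i=\Phi_{p,q,i}$, all
$f\in N^{1,s}(X)$, and all mollifiers satisfying \eqref{eq:U}. If $\mu$ is
Ahlfors $Q$-regular with $Q>1$, this conclusion holds for an exponent
$s\in(p,pq)$ if and only if $1/s\le 1/(pq)+1/Q$.
\end{theorem}

It is pointed out in \cite{LPZ} that the convergence of $\Phi_{p,q,i}$ is not
fully understood in $\R^n$ either. We settle this for Sobolev functions, with
no assumption on the mollifiers beyond \eqref{eq:radial}.

\begin{theorem}\label{thm:Rn}
Let $\Om\subset\R^n$ be a bounded Lipschitz domain, let
$\rho_i(x,y)=\rho_i(|x-y|)$ satisfy \eqref{eq:radial}, and let
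$d_{i,j}:=\int_{\{2^j\le|h|<2^{j+1}\}}\rho_i(|h|)\,dh$. Then
\[
\lim_{i\to\infty}\Phi_{p,q,i}(f,\Om)=K_{pq,n}^{1/q}\int_\Om|\nabla f|^p\,dx
\quad\text{for all }f\in W^{1,p}(\Om)
\]
if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $p>1$ and $n<pq'$;
\item $p>1$, $n=pq'$, and $\limsup_{i\to\infty}\Gamma_i<\infty$, where
\[
\Gamma_i:=\sup_{t>0}\int_{\{4t<|h|<1\}}
\bigg(\fint_{B(h,t)}\rho_i(|z|)\,dz\bigg)^{1/q}\frac{dh}{|h|^p};
\]
\item $p=1$, $n\le q'$, and $\limsup_{i\to\infty}\sum_{j\le0}d_{i,j}^{1/q}<\infty$.
\end{enumerate}
Moreover, $\lim_{i\to\infty}\Psi_{p,i}(f,\Om)=K_{p,n}\int_\Om|\nabla f|^p\,dx$
for all $f\in W^{1,p}(\Om)$ if and only if
\[
\limsup_{i\to\infty}\ \sup_{k\le0}\ 2^{-kn\eps_i/p}\sum_{j\le k}d_{i,j}2^{\vartheta(k-j)\eps_i}<\infty.
\]
\end{theorem}

The proofs show that it is enough to test the functionals on functions
associated with single balls. For $p>1$ we use Whitney coverings of the level
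sets of a maximal function, as in the Calder\'on--Zygmund decomposition of
Sobolev functions \cite{AC}, and separate the levels by the Coifman--Rochberg
estimate \cite{CR}. For $p=1$ we regularize a set of finite perimeter one scale
at a time, by applying Ekeland's principle \cite{Eke} with a Hausdorff content
as the metric. The point is that the total cost over all scales is bounded by
the perimeter. Repeated penalized minimization is a familiar device, see e.g.\
\cite{TNV}, and the density estimates that we need are a variant of the
classical ones for almost minimal sets; compare \cite{KKLS}.

\begin{remark}
Every choice of weights is realized by mollifiers satisfying both \eqref{eq:U}
and \eqref{eq:L}, so the conditions on the weights in Theorem \ref{thm:main}
are optimal. Outside the setting of Theorem \ref{thm:Rn}, we do not claim a
necessary condition for an individual sequence that fails \eqref{eq:L}. We also
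do not consider the third, nonconvex functional of \cite{LPZ}; for recent lower
bounds for functionals of that type, see Dai, Hyt\"onen, Yang, Yuan and Zhao
\cite{DHYYZ}.
\end{remark}

Section \ref{sec:def} contains the definitions and the known results that we
use. In Section \ref{sec:moll} we apply Theorem \ref{thm:main} to particular
mollifiers and deduce Theorem \ref{thm:all}. Part (b) of Theorem \ref{thm:main}
is proved in Section \ref{sec:lower}, and part (a) and Theorem \ref{thm:s} in
Section \ref{sec:upper}. Section \ref{sec:Rn} gives the proof of Theorem
\ref{thm:Rn}.

\section{Notation and definitions}\label{sec:def}

Our general reference is \cite{BB}. The space $(X,d)$ is complete and has at
least two points, and $\mu$ is a Borel regular measure with
$0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B$. It is Ahlfors
$Q$-regular if $\mu(B(x,t))$ is comparable to $t^Q$ for $0<t<2\diam X$. The
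indices $j,k,l,I,J$ are integers.

A Borel function $g\ge0$ is an upper gradient of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$ with end points $x,y$. The Newton--Sobolev space $N^{1,p}(X)$ consists
of the functions in $L^p(X)$ having a representative with an upper gradient in
$L^p(X)$. It is a Banach space with
$\Vert f\Vert_{N^{1,p}}^p:=\int_X(|f|^p+g_f^p)\,d\mu$, where $g_f$ is the minimal
$p$-weak upper gradient. Recall that $g_f=0$ a.e.\ on each level set of $f$. For
$U$ open and $f\in L^1_\loc(U)$, let
\[
\Vert Df\Vert(U):=\inf\Big\{\liminf_{m\to\infty}\int_Ug_{f_m}\,d\mu\colon
f_m\in N^{1,1}_\loc(U),\ f_m\to f\text{ in }L^1_\loc(U)\Big\}.
\]
This extends to a Borel measure \cite{Mir}. The space $\BV(U)$ consists of the
$f\in L^1(U)$ with $\Vert Df\Vert(U)<\infty$, and
$P(E,\cdot):=\Vert D\chi_E\Vert$. As in \cite{LPZ}, $\Om$ is a $p$-extension
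domain if every function in $N^{1,p}(\Om)$ (in $\BV(\Om)$ when $p=1$) extends to
a function of the same class on $X$. It is a strong one if the extension can be
chosen with no energy on $\partial\Om$.

The space supports an $(r,s)$-Poincar\'e inequality if, for some $C_P,\lambda\ge1$,
\[
\bigg(\fint_{B}|f-f_B|^r\,d\mu\bigg)^{1/r}
\le C_P\,t\,\bigg(\fint_{\lambda B}g^s\,d\mu\bigg)^{1/s}
\]
for all balls $B$ of radius $t$, all $f\in L^1_\loc(X)$ and all upper gradients
$g$ of $f$. We always assume the $(1,p)$-Poincar\'e inequality. The letter $C$
denotes constants depending only on $p,q,C_d,C_P,\lambda$ and the constant
$C_\rho$ below.

We use the following known facts; see \cite{BB} where no other source is given.
The space $X$ is proper, and for some $1\le L\le C$ any two points $x,y$ are
joined by a shortest curve, of length at most $Ld(x,y)$. There are $\sigma>0$
and $Q_0>1$ with
\begin{equation}\label{eq:mass}
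C^{-1}(t/R)^{Q_0}\le\frac{\mu(B(x,t))}{\mu(B(x,R))}\le C(t/R)^\sigma,
\qquad0<t\le R<\tfrac12\diam X.
\end{equation}
If $p\le s<r<\infty$ and $1/s\le1/r+1/Q_0$, then the $(r,s)$-Poincar\'e
inequality holds \cite[Theorem 4.21]{BB}. If $p>1$, then the
$(1,p_0)$-Poincar\'e inequality holds for some $1\le p_0<p$ \cite{KZ}. Lipschitz
functions are dense in $N^{1,s}(X)$ for $p\le s<\infty$. For a Lipschitz
function $u$, with $\Lip u(y):=\limsup_{x\to y}|u(x)-u(y)|/d(x,y)$, we have
\begin{equation}\label{eq:Lip}
\int_\Om(\Lip u)^p\,d\mu\le CE_p(u,\Om)
\end{equation}
by \cite[Proposition 4.26]{Che} and, for $p=1$, \cite[Remark 4.7]{HKLL}.

The coarea formula $\Vert Df\Vert(X)=\int_\R P(\{f>t\},X)\,dt$ holds for
$f\in L^1_\loc(X)$ \cite{Mir}. If $\psi\colon X\to[0,1]$ is Lipschitz, supported
in an open set $U$, and constant outside a compact set, then multiplying
approximating sequences by $\psi$ gives
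\begin{equation}\label{eq:Leibniz}
\Vert D(\psi v)\Vert(X)\le\Vert Dv\Vert(U)+\int_U|v|g_\psi\,d\mu,
\qquad v\in L^1_\loc(U).
\end{equation}
When $p=1$, the Sobolev--Poincar\'e inequality gives, for some $\gamma>1$ and
all balls $B$ of radius $t$, the relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\frac{\min\{\mu(B\cap E),\mu(B\setminus E)\}}{\mu(B)}
\le C\left(\frac{t\,P(E,\lambda B)}{\mu(B)}\right)^\gamma,
\end{equation}
see \cite{Mir}. Here we have enlarged $\lambda$, and we take it to be a power of $2$.

Let $\M$ be the noncentered Hardy--Littlewood maximal operator. For
$0<\theta\le1/2$ and every ball $B$, the Coifman--Rochberg estimate states that
\begin{equation}\label{eq:CR}
\fint_B(\M v)^\theta\,d\mu\le C\inf_B(\M v)^\theta .
\end{equation}
The usual proof applies: on $B$ we have $\M v\le\M(v\chi_{3B})+C\inf_B\M v$, and
the first term is handled by the weak $(1,1)$ inequality.

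We turn to the mollifiers, which are measurable functions
$\rho_i\colon X\times X\to[0,\infty]$. By \emph{weights} we always mean numbers
$d_{i,j}\ge0$ such that, for some $C_\rho\ge1$,
\begin{equation}\label{eq:W}
C_\rho^{-1}\le\sum_{j\in\Z}d_{i,j}\le C_\rho\quad\text{for all }i,\qquad
\lim_{i\to\infty}\sum_{j\ge J}d_{i,j}=0\quad\text{for all }J.
\end{equation}
Let $A_j(y):=B(y,2^{j+1})\setminus B(y,2^j)$. We consider the following two
conditions, each required for all $i,j$ and $y\in X$:
\begin{gather}
\int_{A_j(y)}\rho_i(x,y)\,d\mu(x)\le d_{i,j}\quad\text{and}\quad
\int_{A_j(y)}\rho_i(y,x)\,d\mu(x)\le d_{i,j};\label{eq:U}\\
\rho_i(x,y)\ge\frac{d_{i,j}}{C_\rho V_{j+1}(y)}\quad\text{for }x\in A_j(y).\label{eq:L}
\end{gather}
The assumptions of \cite{LPZ} are that, for some $t_i\searrow0$ and some weights,
\begin{equation}\label{eq:LPZ}
\frac{d(x,y)^p}{C_\rho t_i^p}\frac{\chi_{B(y,t_i)}(x)}{\mu(B(y,t_i))}
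\le\rho_i(x,y)\le\sum_{j\in\Z}d_{i,j}\frac{\chi_{A_j(y)}(x)}{V_{j+1}(y)},\qquad x\ne y.
\end{equation}
(The first inequality in \eqref{eq:W} is not listed there, but it can be
arranged by increasing the weights.) By doubling, \eqref{eq:LPZ} implies
\eqref{eq:U} with the weights $C_dd_{i,j}$.

Let $\alpha_i^J(K)$ and $\beta_i^J(K)$ be defined like $\alpha_i(K)$ and
$\beta_i(K)$, with $J$ in place of $0$ as the upper limit for $j$ and $k$.

\begin{lemma}\label{lem:J}
The numbers $\limsup_i\alpha_i^J(K)$ and $\limsup_i\beta_i^J(K)$ do not depend on $J$.
\end{lemma}

\begin{proof}
Both increase with $J$. Let $J<J'$ and $\eta_i:=\sum_{j>J}d_{i,j}$, so that
$\eta_i\to0$. Each $V_k$ lies between two positive constants on $K$. The claim
for $\beta_i$ follows from
\[
\beta_i^{J'}(K)\le2^{(J'-J)\eps_i}\Big(\beta_i^J(K)+\eta_i\sup_KV_J^{-\eps_i/p}\Big).
\]
Suppose $\limsup_i\alpha_i^J(K)<\infty$. By \eqref{eq:W} there are $i$ and
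$j\le J$ with $\alpha_i^J(K)<\infty$ and $d_{i,j}>0$. This single term shows that
$2^{kp}V_k(x)^{-1/q'}$ is bounded for $x\in K$ and $k\le j$, hence for $k\le J'$.
Therefore $\alpha_i^{J'}(K)\le\alpha_i^J(K)+O(\eta_i^{1/q})$ as $i\to\infty$.
\end{proof}

Finally, note that $F_i(\cdot,\Om)^{1/p}$ is a seminorm with values in
$[0,\infty]$, for both functionals. By Fatou's lemma it is lower semicontinuous
with respect to a.e.\ convergence.

\section{Mollifiers and implications}\label{sec:moll}

In this section we take Theorem \ref{thm:main} for granted. Combining it with
the lower bound of Theorem \ref{thm:LPZ}, we obtain a characterization of
Sobolev and BV functions.

\begin{corollary}
Suppose that \eqref{eq:LPZ} holds, that $\Om$ is a strong $p$-extension domain,
and that $\kappa:=\limsup_i\kappa_i(\Om)<\infty$. Then for every $f\in L^p(\Om)$,
\[
C^{-1}E_p(f,\Om)\le\liminf_{i\to\infty}F_i(f,\Om)\le\limsup_{i\to\infty}F_i(f,\Om)
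\le C(1+\vartheta\kappa)E_p(f,\Om).
\]
\end{corollary}

Next we examine the mollifiers used as examples in \cite{LPZ}. We say that the
\emph{full upper bound} holds if \eqref{eq:upper} holds for all $\Om$ and all
$f\in N^{1,p}(X)$. In the positive cases below we verify the hypothesis of
Theorem \ref{thm:main}(a), so for $p=1$ its BV estimate holds as well.

\begin{corollary}\label{cor:balls}
Let $a\ge0$, $t_i\searrow0$, and
\[
\rho_i(x,y):=\frac{d(x,y)^a}{t_i^a}\frac{\chi_{B(y,t_i)}(x)}{\mu(B(y,t_i))}.
\]
The full upper bound holds for $\Phi_{p,q,i}$ if $\mu$ has growth exponent $pq'$
on every bounded set, and for $t_i=2^{-i}$ this is also necessary. It holds for
$\Psi_{p,i}$ if and only if $\sup_i\eps_i\log(1/t_i)<\infty$.
\end{corollary}

\begin{proof}
We may assume that all $t_i$ are small. By \eqref{eq:mass}, condition
\eqref{eq:U} holds with $d_{i,j}=C(2^j/t_i)^\sigma$ for $2^j\le t_i$, and
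$d_{i,j}=0$ otherwise. Then $\sum_jd_{i,j}^{1/q}\le C$, so the growth condition
makes $\alpha_i(\Om)$ bounded. Also, by \eqref{eq:mass}, for large $i$ we have
\[
\beta_i(\Om)\le C\sum_jd_{i,j}2^{-j(Q_0+1)\eps_i}\le Ct_i^{-(Q_0+1)\eps_i}.
\]
For the necessity, let $2^{j_i+1}\le t_i<2^{j_i+2}$. Condition \eqref{eq:L} holds
with $d_{i,j_i}=1$ and all other weights zero. For these weights, $x\in K$ and
$k\le j_i$,
\[
\alpha_i(K)^{q'}\ge2^{(k-j_i)pq'}\frac{V_{j_i}(x)}{V_k(x)},\qquad
\beta_i(K)\ge V_{j_i}(x)^{-\eps_i/p}.
\]
Since $V_{j_i}(x)=O(t_i^\sigma)$, both claims follow from Theorem
\ref{thm:main}(b) and doubling.
\end{proof}

\begin{corollary}
Let $0<\delta_i\le1$, $\delta_i\to0$, and
\[
\rho_i(x,y):=\frac{\delta_i\,d(x,y)^{\delta_i}}{\mu(B(y,d(x,y)))}\chi_{B(y,1)}(x).
\]
The full upper bound never holds for $\Phi_{1,q,i}$. If $\mu$ is Ahlfors
$Q$-regular with $Q>1$, then it holds for $\Phi_{p,q,i}$ if and only if $p>1$ and
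$Q<pq'$, and for $\Psi_{p,i}$ if and only if $\delta_i\ge Q\eps_i/p$ for all
large $i$.
\end{corollary}

\begin{proof}
Both \eqref{eq:U} and \eqref{eq:L} hold with $d_{i,j}=C\delta_i2^{j\delta_i}$ for
$j<0$, and $d_{i,j}=0$ otherwise. The sum $\sum_jd_{i,j}^{1/q}$ is comparable to
$\delta_i^{-1/q'}$, which tends to infinity. In the regular case, the supremum in
$\alpha_i(K)$ is at least a constant times this sum if $Q\ge pq'$, and is bounded
by a geometric series if $Q<pq'$. Finally, letting $k\to-\infty$ shows that
$\beta_i(K)=\infty$ if $\delta_i<Q\eps_i/p$. Otherwise $\beta_i(K)$ is at most a
constant times $\delta_i/(\delta_i-\vartheta\eps_i)\le Q/(Q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If (iii) holds, then
$\alpha_i(\Om)\le C_\rho^{1/q}C_\Om^{1/q'}\sum_{l\ge0}2^{-l(p-Q/q')}$, and Theorem
\ref{thm:main}(a) gives (i). Clearly (i) implies (ii).

Assume (ii), and let $K$ be compact and nonempty. Given any weights, the
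mollifiers
\[
\rho_i(x,y):=\sum_jd_{i,j}\frac{\chi_{A_j(y)}(x)}{V_{j+1}(y)}
+\frac{\chi_{B(y,2^{-i})}(x)}{V_{-i}(y)}
\]
satisfy \eqref{eq:L}, and by \eqref{eq:mass} they satisfy \eqref{eq:LPZ} with
larger weights. By Theorem \ref{thm:main}(b), $\limsup_i\alpha_i(K)<\infty$ for
\emph{every} choice of weights. The choice $d_{i,j}=1/i$ for $-2i\le j<-i$, and
zero otherwise, has $\sum_jd_{i,j}^{1/q}=i^{1/q'}$. Hence $p>1$.

Let $v_j(x):=2^{-jpq'}V_j(x)$. We claim that for some integer $N\ge2$,
\[
s_k(x):=\sum_{j=k}^{-N}v_j(x)\le Nv_k(x)\quad\text{for all }x\in K,\ k\le-N.
\]
Otherwise, for each $i\ge2$ there are $x_i\in K$ and $k_i\le-i$ with
$\Sigma_i:=\sum_{j=k_i}^{-i}v_j(x_i)>iv_{k_i}(x_i)$. Take
$d_{i,j}:=v_j(x_i)/\Sigma_i$ for $k_i\le j\le-i$, and zero otherwise. Then
\[
\alpha_i(K)\ge\sum_{j=k_i}^{-i}d_{i,j}^{1/q}\left(\frac{v_j(x_i)}{v_{k_i}(x_i)}\right)^{1/q'}
=\left(\frac{\Sigma_i}{v_{k_i}(x_i)}\right)^{1/q'}>i^{1/q'},
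\]
a contradiction. By the claim, $s_{k+1}=s_k-v_k\le(1-1/N)s_k$, and so
$v_j\le s_j\le N(1-1/N)^{j-k}v_k$ on $K$ for $k\le j\le-N$. By doubling, $\mu$ has
growth exponent $pq'+\log_2(1-1/N)<pq'$ on $K$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem \ref{thm:main}(b) by estimating the functionals from below on
test functions. The first step is the uniform boundedness principle.

\begin{lemma}\label{lem:Baire}
Suppose that $\limsup_iF_i(f,\Om)<\infty$ for all $f$ in a nonmeager subset of
$N^{1,p}(X)$. Then there is $N\ge1$ such that
\begin{equation}\label{eq:unif}
F_i(f,\Om)\le N\Vert f\Vert_{N^{1,p}}^p\quad\text{for all }i\ge N\text{ and }f\in N^{1,p}(X).
\end{equation}
\end{lemma}

\begin{proof}
The sets $\{f\colon\sup_{i\ge m}F_i(f,\Om)\le m\}$, $m\in\N$, are closed, convex
and symmetric. One of them has an interior point, and thus contains a ball
centered at $0$.
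\end{proof}

So we assume \eqref{eq:L} and \eqref{eq:unif}, and let $K\subset\Om$ be compact
and nonempty. Choose $J$ with
\[
16L2^J<\min\{1,\tfrac12\diam X,\dist(K,X\setminus\Om)\}.
\]
By Lemma \ref{lem:J}, it suffices to show that $\kappa_i^J(K)\le CN^2$ for
$i\ge N$. Fix $i\ge N$, $x_0\in K$ and $k\le J$, and abbreviate $d_j:=d_{i,j}$,
$\eps:=\eps_i$ and $V_j:=V_j(x_0)$. Since $X$ is connected, there are points at
every distance $t\le16L2^J$ from $x_0$.

Let $u(y)$ be the length of a shortest curve from $y$ to $x_0$. Then $u$ is
$L$-Lipschitz and $d(\cdot,x_0)\le u\le Ld(\cdot,x_0)$. Put $R:=L2^{k+1}$. If
$R\le u(y)\le3R$ and $j\le k$, then $B(y,2^{j+1})\subset\Om$ and
\begin{equation}\label{eq:descent}
\int_{\{x\in A_j(y)\colon u(x)\le u(y)-2^{j-1}\}}\rho_i(x,y)\,d\mu(x)\ge C^{-1}d_j.
\end{equation}
Indeed, $d(y,x_0)\ge2^{k+1}$, so a shortest curve from $y$ to $x_0$ contains a
point $z$ with $d(y,z)=\frac32 2^j$, and $u(z)\le u(y)-\frac32 2^j$. The domain
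of integration therefore contains $B(z,2^{j-1}/L)$, and \eqref{eq:descent}
follows from \eqref{eq:L} and doubling.

When $p=1$ we also need a test set. The increasing function
$m(t):=\mu(\{u<t\})$ satisfies $m(2R)\le CV_k$, so there is $t\in(R,2R)$ with
$m'(t)\le C2^{-k}V_k$. Let $E:=\{u<t\}$. We apply \eqref{eq:unif} to
$\min\{1,(t-u)_+/\delta\}$, whose norm is at most
$m(t)+L(m(t)-m(t-\delta))/\delta$, and let $\delta\to0$. This gives
\begin{equation}\label{eq:Eupper}
F_i(\chi_E,\Om)\le CN2^{-k}V_k.
\end{equation}
Consider the disjoint sets $D_j:=\{t+2^{j-2}<u<t+2^{j-1}\}\subset\Om\setminus E$,
$j\le k$. The function $v:=\min\{(u-t-2^{j-2})_+,2^{j-2}\}$ vanishes on
$B(x_0,2^k)$, equals $2^{j-2}$ on $B(z,R)$ when $d(z,x_0)=4R$, and satisfies
$g_v\le L\chi_{D_j}$ a.e. The $(1,1)$-Poincar\'e inequality in $B(x_0,5R)$ gives
the first of the estimates
\begin{equation}\label{eq:Dj}
\mu(D_j)\ge C^{-1}2^{j-k}V_k,\qquad
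\int_{E\cap A_j(y)}\rho_i(x,y)\,d\mu(x)\ge C^{-1}d_j\quad\text{for }y\in D_j,
\end{equation}
and the second follows from \eqref{eq:descent}.

\subsection{Lower bound for $\Phi_{p,q,i}$}

If $p=1$, then by \eqref{eq:Dj},
\[
\Phi_{1,q,i}(\chi_E,\Om)\ge C^{-1}\sum_{j\le k}\mu(D_j)2^{-j}d_j^{1/q}
\ge C^{-1}2^{-k}V_k\sum_{j\le k}d_j^{1/q}.
\]
Taking $k=J$ and using \eqref{eq:Eupper}, we get $\sum_{j\le J}d_j^{1/q}\le CN$.

Now let $p\ge1$, and let $f\colon X\to[0,1]$ be $2^{3-k}$-Lipschitz, equal to $1$
on $B:=B(x_0,2^{k-3})$, and zero outside $2B$. Then
$\Vert f\Vert_{N^{1,p}}^p\le C2^{-kp}V_k$. For $k\le j\le J$, the sets
$\{\frac54 2^j<d(\cdot,x_0)<\frac74 2^j\}\subset\Om$ are disjoint. The $j$th one
contains a ball of radius $2^{j-2}$, so its measure is at least $C^{-1}V_j$. For
$y$ in this set, $f(y)=0$ and $B\subset A_j(y)$. Thus by \eqref{eq:L},
\[
\sum_{j=k}^JV_j\,2^{-jp}\left(\frac{d_jV_k}{V_j}\right)^{1/q}
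\le C\Phi_{p,q,i}(f,\Om)\le CN2^{-kp}V_k.
\]
Dividing by $2^{-kp}V_k$, we conclude that $\alpha_i^J(K)\le CN$.

\subsection{Lower bound for $\Psi_{p,i}$}

Let $p>1$ and $f:=(3R-u)_+$, so that $\Vert f\Vert_{N^{1,p}}^p\le CV_k$. The set
$\{R\le u\le3R\}$ contains a ball of radius $R/L$. For $y$ in this set and $x$ as
in \eqref{eq:descent}, we have $f(x)-f(y)\ge d(x,y)/4$. Hence
\[
V_k\sum_{j\le k}d_j\le C\Psi_{p,i}(f,\Om)^{1+\eps/p}\le CN^2V_k^{1+\eps/p}.
\]
If $p=1$, then \eqref{eq:Dj} and \eqref{eq:Eupper} give
\[
2^{-k}V_k\sum_{j\le k}d_j2^{-j\eps}\le C\Psi_{1,i}(\chi_E,\Om)^{1+\eps}
\le CN^2(2^{-k}V_k)^{1+\eps}.
\]
In both cases $\beta_i^J(K)\le CN^2$. This proves Theorem \ref{thm:main}(b).

\begin{remark}\label{rem:descent}
In the bounds for $\beta_i^J(K)$ and for $\sum_{j\le J}d_{i,j}^{1/q}$, condition
\eqref{eq:L} was used only through \eqref{eq:descent}.
\end{remark}

\section{Upper bounds}\label{sec:upper}

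Throughout this section we assume \eqref{eq:U}, and we fix $J\ge0$ with
$\diam\Om<2^{J+1}$. Then only the annuli $A_j(y)$ with $j\le J$ contribute to the
functionals.

\subsection{Two decompositions}

\begin{lemma}\label{lem:Sob}
Let $p>1$, $p\le r\le\max\{pq,p+1\}$, and $f\in N^{1,p}(X)$. There are a function
$H\ge0$, countably many balls $B_m$ with radii $2^{k_m}\le2^J$, numbers
$a_m\ge0$, and functions $w_m\ge0$ vanishing outside $B_m$, such that
\begin{equation}\label{eq:atoms}
\int_XH^p\,d\mu+\sum_ma_m^p\mu(B_m)\le CE_p(f,X),\qquad\int_Xw_m\,d\mu\le C\mu(B_m),
\end{equation}
and such that for $j\le J$ and all $x,y$ outside a null set with $d(x,y)<2^{j+1}$,
\begin{align}
|f(x)-f(y)|^r&\le C2^{jr}H(y)^r+C\sum_{m\colon k_m\le j}(a_m2^{k_m})^rw_m(x),\label{eq:dec1}\\
|f(x)-f(y)|^r&\le C\sum_m\big(a_m2^{\min\{j,k_m\}}\big)^r\big(w_m(x)+w_m(y)\big).\label{eq:dec2}
\end{align}
\end{lemma}

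\begin{proof}
Let $H:=(\M g_f^{p_0})^{1/p_0}$, so that $\int_XH^p\,d\mu\le CE_p(f,X)$. The sets
$U_l:=\{H>2^l\}$ are open. Put $\delta_l:=\dist(\cdot,X\setminus U_l)$, which is
infinite if $U_l=X$, and
\[
W_j(x):=\sum_{l\in\Z}2^l\min\{2^j,\delta_l(x)\}.
\]
We consider only Lebesgue points $x,y$ of $f$ at which $H$ is finite. Since
$\inf_{B(x,2^k)}H\le2\sum_{l\colon\delta_l(x)\ge2^k}2^l$, the telescoping argument
with the $(1,p_0)$-Poincar\'e inequality gives
\begin{equation}\label{eq:tele}
|f(x)-f(y)|\le C\sum_{k\le j}2^k\Big(\inf_{B(x,2^k)}H+\inf_{B(y,2^k)}H\Big)
\le C\big(W_j(x)+W_j(y)\big).
\end{equation}

Fix $l$. To each $z$ with $0<\delta_l(z)<2^{J+1}$ assign the ball $B(z,2^k)$ with
$\delta_l(z)/4<2^k\le\delta_l(z)/2$. By the $5$-covering theorem, we can select
balls $B_m$ from these so that they cover $\{0<\delta_l<2^{J+1}\}$ and the balls
$\frac15B_m$ are disjoint. We call them the balls of level $l$, and put
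\[
a_m:=2^l,\qquad w_m:=(2^{-l}H)^{1/2}\chi_{B_m}.
\]
On $B_m$ we have $2^{k_m}\le\delta_l\le5\cdot2^{k_m}$. The ball $4B_m$ meets
$X\setminus U_l$, so \eqref{eq:CR} gives $\int_Xw_m\,d\mu\le C\mu(B_m)$. Summing
over all levels, we get
$\sum_ma_m^p\mu(B_m)\le C\sum_l2^{lp}\mu(U_l)\le C\int_XH^p\,d\mu$. We add to the
family a covering of $X$ by balls of radius $2^J$ with bounded overlap. For these
\emph{top balls} we put $a_m:=\inf_{B_m}H$ and $w_m:=\chi_{B_m}$. Then
\eqref{eq:atoms} holds.

Only levels with $2^l<H(x)$ contribute to $W_j(x)$. For numbers $c_l\ge0$ indexed
by these levels, H\"older's inequality and summation of a geometric series give
\begin{equation}\label{eq:levels}
\Big(\sum_lc_l\Big)^r\le C\sum_lc_l^r\,\big(2^{-l}H(x)\big)^{1/2}.
\end{equation}

To prove \eqref{eq:dec1}, note first that $W_j(y)\le2^{j+1}H(y)$. If
$\delta_l(x)\ge2^{j+1}$, then $y\in U_l$, so these levels contribute at most
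$2^{j+1}H(y)$ to $W_j(x)$. If $0<\delta_l(x)<2^{j+1}$, then $x$ lies in a ball
$B_m$ of level $l$, with $k_m\le j$ and $2^l\delta_l(x)\le5a_m2^{k_m}$. Applying
\eqref{eq:levels} to the latter levels, we obtain \eqref{eq:dec1} from
\eqref{eq:tele}.

To prove \eqref{eq:dec2}, let $B_m$ be a top ball containing $x$. If
$\delta_l(x)\ge2^{J+1}$, then $B_m\subset U_l$, so these levels contribute at most
$2^{j+1}a_m$ to $W_j(x)$. Each other level with $\delta_l(x)>0$ contributes at
most $5a_{m'}2^{\min\{j,k_{m'}\}}$, where $B_{m'}$ is a ball of that level
containing $x$. We apply \eqref{eq:levels} again, and treat $W_j(y)$ in the same
way.
\end{proof}

For $p=1$ we work with sets, and we begin with a density estimate.

\begin{lemma}\label{lem:density}
Let $p=1$. There is $\eta\in(0,1)$, depending only on $C_d,C_P,\lambda$, with the
following property. Let $j\in\Z$ and $P(G,X)<\infty$, and suppose that
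\begin{equation}\label{eq:AM}
P(G,X)\le P(G',X)+\eta2^{-k}V_k(z)
\end{equation}
whenever $z\in X$, $k\le j$ and $G\triangle G'\subset B(z,2^k)$. Then
\[
P(G,B(z,\lambda2^j))\ge C^{-1}2^{-j}V_j(z)\quad\text{for every }z\in\spt P(G,\cdot).
\]
\end{lemma}

\begin{proof}
Let $z\in X$ and $t=2^k\le2^j$, and suppose that
\begin{equation}\label{eq:small}
\mu(G\cap B(z,t))\le\eta\mu(B(z,t)).
\end{equation}
Let $\psi\colon X\to[0,1]$ be $4/t$-Lipschitz, zero on $B(z,t/2)$, and equal to
$1$ outside $B(z,3t/4)$. By the coarea formula and \eqref{eq:Leibniz}, one of the
sets $G'=\{\psi\chi_G>b\}$, $0<b<1$, satisfies
\[
P(G',X)\le\Vert D(\psi\chi_G)\Vert(X)\le P(G,\{d(\cdot,z)>t/4\})+4\eta t^{-1}\mu(B(z,t)).
\]
Since $G\triangle G'\subset B(z,t)$, \eqref{eq:AM} yields
$P(G,B(z,t/4))\le5\eta t^{-1}\mu(B(z,t))$. By doubling, the density of $G$ in
$B(z,t/(4\lambda))$ is at most $C\eta\le1/2$ if $\eta$ is small. By \eqref{eq:iso}
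it is then at most $C\eta^\gamma$, and we fix $\eta$ so small that also
$C\eta^\gamma\le\eta$. Thus \eqref{eq:small} holds with $t$ replaced by
$t/(4\lambda)$. Iterating, we see that $z$ is not a density point of $G$.

If $\mu(G\cap B(z,2^j))\le\eta C_d^{-2}V_j(z)$, then \eqref{eq:small} holds for
every ball of radius $2^{j-1}$ centered in $B(z,2^{j-1})$. By Lebesgue's theorem
$\mu(G\cap B(z,2^{j-1}))=0$, and so $z\notin\spt P(G,\cdot)$. The same applies to
$X\setminus G$, which also satisfies \eqref{eq:AM}. Hence, for
$z\in\spt P(G,\cdot)$, both sets have density at least $\eta C_d^{-2}$ in
$B(z,2^j)$, and \eqref{eq:iso} gives the result.
\end{proof}

\begin{lemma}\label{lem:sets}
Let $p=1$, $I\le J$, and $0<P:=P(E,X)<\infty$. There are countably many balls $B_m$
with radii $2^{k_m}\le2^J$, and open sets $Z_j$, $I\le j\le J$, such that
\begin{equation}\label{eq:cost}
\sum_m2^{-k_m}\mu(B_m)\le CP,\qquad\mu(Z_j)\le C2^jP,\qquad V_j\le C2^jP\ \text{ on }Z_j.
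\end{equation}
Moreover, with $Y_j:=\bigcup_{k_m\le j}B_m$, for a.e.\ $(x,y)$ with
$d(x,y)<2^{j+1}$ we have
\begin{equation}\label{eq:dec3}
|\chi_E(x)-\chi_E(y)|\le\chi_{Z_j\cup Y_j}(y)+\chi_{Y_j}(x).
\end{equation}
The constants do not depend on $I$ or $J$.
\end{lemma}

\begin{proof}
Let $\mathcal H_j(A)$ be the infimum of $\sum_m2^{-k_m}\mu(B_m)$ over all at most
countable families of balls with radii $2^{k_m}\le2^j$ that cover $A$ up to a null
set. Then $\mathcal H_j$ is countably subadditive and
$\mu(A)\le2^j\mathcal H_j(A)$. Hence $\mathcal H_j(G\triangle G')$ is a metric on
the measurable sets, modulo null sets, at finite distance from a given one. This
metric is complete. Indeed, if
$\sum_\nu\mathcal H_j(G_\nu\triangle G_{\nu+1})<\infty$, then $\chi_{G_\nu}$
converges a.e.\ to some $\chi_G$, and
$G\triangle G_\nu\subset\bigcup_{\nu'\ge\nu}G_{\nu'}\triangle G_{\nu'+1}$ up to a
null set. Convergence in this metric implies convergence in $L^1_\loc(X)$, so the
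perimeter is lower semicontinuous.

Put $E_{I-1}:=E$. For $j=I,\dots,J$, we apply Ekeland's variational principle
\cite{Eke} to the perimeter in this metric space, starting from $E_{j-1}$. It
gives a set $E_j$ with
\begin{gather*}
P(E_j,X)+\eta\mathcal H_j(E_j\triangle E_{j-1})\le P(E_{j-1},X),\\
P(E_j,X)\le P(G',X)+\eta\mathcal H_j(G'\triangle E_j)\quad\text{for all measurable }G'.
\end{gather*}
By the second inequality, $E_j$ satisfies \eqref{eq:AM}. By the first,
$P(E_j,X)\le P$ and $\sum_j\mathcal H_j(E_j\triangle E_{j-1})\le P/\eta$. Choose
nearly optimal coverings of the sets $E_j\triangle E_{j-1}$, and let $B_m$ be all
the balls in these coverings. Then the first estimate in \eqref{eq:cost} holds,
and $E\triangle E_j\subset Y_j$ up to a null set.

Let $Z_j$ be the set of $y$ for which $B(y,\lambda2^{j+1})$ meets
$\spt P(E_j,\cdot)$. If $y\notin Z_j$, then $\chi_{E_j}$ is a.e.\ constant in
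$B(y,2^{j+1})$ by \eqref{eq:iso}, and the constant is $\chi_{E_j}(y)$ if $y$ is a
Lebesgue point. This proves \eqref{eq:dec3}. If $y\in Z_j$, then Lemma
\ref{lem:density} and doubling give
\[
V_j(y)\le C2^jP(E_j,B(y,3\lambda2^j))\le C2^jP.
\]
Finally, by Fubini's theorem and doubling,
\[
\mu(Z_j)\le C2^j\int_X\frac{P(E_j,B(y,3\lambda2^j))}{V_j(y)}\,d\mu(y)\le C2^jP.\qedhere
\]
\end{proof}

\subsection{Uniform estimates}

In the next two propositions, $f\in N^{1,p}(X)$ if $p>1$, and $f\in\BV(X)$ if
$p=1$. For $p=1$ we make two reductions. By Minkowski's inequality,
\[
F_i(f,\Om)\le\int_\R F_i(\chi_{\{f>t\}},\Om)\,dt.
\]
So by the coarea formula it suffices to consider $f=\chi_E$ with
$P:=P(E,X)<\infty$. We can assume $P>0$, since otherwise $\chi_E$ is a.e.\
constant. Also, by monotone convergence, it suffices to estimate the contribution
of the pairs with $d(x,y)\ge2^I$, uniformly in $I$. Thus Lemma \ref{lem:sets}
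applies.

Define
\begin{equation}\label{eq:tau}
\tau_i:=\sup\ \frac{2^{kp}}{\mu(B)}\int_\Om
\bigg[\sum_{j=k}^J2^{-jpq}\int_{\Om\cap A_j(y)}w(x)\rho_i(x,y)\,d\mu(x)\bigg]^{1/q}d\mu(y),
\end{equation}
where the supremum is over all balls $B$ of radius $2^k\le2^J$ and all $w\ge0$
that vanish outside $B$ and satisfy $\int_Xw\,d\mu\le\mu(B)$.

\begin{proposition}\label{prop:Phi}
For every $i$,
\[
\Phi_{p,q,i}(f,\Om)\le C\Big(1+\tau_i+\vartheta\sum_{j\le J}d_{i,j}^{1/q}\Big)E_p(f,X)
\le C\big(1+\alpha_i^J(\Om)\big)E_p(f,X).
\]
\end{proposition}

\begin{proof}
We use repeatedly that $t\mapsto t^{1/q}$ is subadditive. If $p>1$, then
\eqref{eq:dec1} with $r=pq$, \eqref{eq:U} and \eqref{eq:atoms} give
\[
\Phi_{p,q,i}(f,\Om)\le C\int_\Om H^p\,d\mu+C\tau_i\sum_ma_m^p\mu(B_m)
\le C(1+\tau_i)E_p(f,X).
\]
If $p=1$, note that $|\chi_E(x)-\chi_E(y)|$ equals its own $q$th power, and that
$\chi_{Y_j}\le\sum_{k_m\le j}\chi_{B_m}$. So \eqref{eq:dec3} bounds the functional by
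\[
\sum_{j=I}^Jd_{i,j}^{1/q}2^{-j}\mu(Z_j\cup Y_j)+\tau_i\sum_m2^{-k_m}\mu(B_m).
\]
By \eqref{eq:cost} we have $\mu(Z_j\cup Y_j)\le C2^jP$, and the first inequality
follows.

For the second inequality, let $B$ and $w$ be as in \eqref{eq:tau}. We can assume
that there is a point $x_0\in B\cap\Om$. The $j$th inner integral in
\eqref{eq:tau} vanishes unless $y\in B(x_0,2^{j+2})$, and by \eqref{eq:U} its
integral with respect to $y$ is at most $d_{i,j}\mu(B)$. By H\"older's inequality
and doubling, the expression in \eqref{eq:tau} is at most
\[
\frac{2^{kp}}{\mu(B)}\sum_{j=k}^J2^{-jp}V_{j+2}(x_0)^{1/q'}\big(d_{i,j}\mu(B)\big)^{1/q}
\le C\alpha_i^J(\Om).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Psi}
If $C_d^{\eps_i}\le3/2$, then
$\Psi_{p,i}(f,\Om)\le C\big(1+\beta_i^J(\Om)\big)E_p(f,X)$.
\end{proposition}

\begin{proof}
Write $\eps:=\eps_i$, $r:=p+\eps$, $d_j:=d_{i,j}$ and $\beta:=\beta_i^J(\Om)$. For
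$x_0\in\Om$ and $k<j\le J$, we have
$d_j\le\beta V_j(x_0)^{\eps/p}\le(3/2)^{j-k}\beta V_k(x_0)^{\eps/p}$. Together with
the definition of $\beta$, this gives
\begin{equation}\label{eq:tail}
\sum_{j\le J}d_j2^{\vartheta(k-j)\eps}\min\{1,2^{k-j}\}\le4\beta V_k(x_0)^{\eps/p},
\qquad x_0\in\Om,\ k\le J.
\end{equation}

Let $p>1$. By \eqref{eq:dec2} and \eqref{eq:U}, followed by \eqref{eq:tail} with
$x_0\in B_m\cap\Om$, and by \eqref{eq:atoms},
\begin{align*}
\Psi_{p,i}(f,\Om)^{r/p}
&\le C\sum_{m\colon B_m\cap\Om\ne\emptyset}a_m^r\mu(B_m)\sum_{j\le J}d_j\min\{1,2^{k_m-j}\}\\
&\le C\beta\sum_m\big(a_m^p\mu(B_m)\big)^{r/p}\le C\beta E_p(f,X)^{r/p}.
\end{align*}

Let $p=1$. Consider the integers $j$ for which $Z_j$ meets $\Om$, together with
the integers $k_m$ for which $B_m$ meets $\Om$. If there are none, then by
\eqref{eq:dec3} there is nothing to estimate. Otherwise let $k\le J$ be the
largest of them. By \eqref{eq:cost} and doubling, $V_k(x_0)\le C2^kP$ for some
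$x_0\in\Om$. By \eqref{eq:cost} and the maximality of $k$,
\[
\mu\big((Z_j\cup Y_j)\cap\Om\big)\le C2^{\min\{j,k\}}P,\qquad I\le j\le J.
\]
Hence \eqref{eq:dec3}, \eqref{eq:U} and \eqref{eq:tail} bound the double integral
in $\Psi_{1,i}(\chi_E,\Om)$ by
\[
CP\sum_{j\le J}d_j2^{-j\eps}\min\{1,2^{k-j}\}
\le C\beta P\big(2^{-k}V_k(x_0)\big)^\eps\le C\beta P^{1+\eps}.
\]
In both cases the claim follows, since $\beta^{p/r}\le1+\beta$.
\end{proof}

\subsection{Upper bound of Theorem \ref{thm:main}}

An approximation localizes the uniform estimates and, for Sobolev functions,
removes the dependence on $\kappa$.

\begin{lemma}\label{lem:approx}
Let $p\le s<\infty$, and suppose that
$\limsup_iF_i(f,\Om)\le N\Vert f\Vert_{N^{1,s}}^p$ for some $N<\infty$ and all
$f\in N^{1,s}(X)$. Then \eqref{eq:upper} holds for all $f\in N^{1,s}(X)$, with $C$
independent of $N$ and $s$.
\end{lemma}

\begin{proof}
Let $u$ be $\Lambda$-Lipschitz, with $\Lambda\ge1$, and let $r\in\{p,pq\}$. For
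every $y\in X$ and $k\in\Z$,
\[
\int_X\frac{|u(x)-u(y)|^r}{d(x,y)^r}\rho_i(x,y)\,d\mu(x)
\le C_\rho\sup_{0<d(x,y)<2^k}\frac{|u(x)-u(y)|^r}{d(x,y)^r}+\Lambda^r\sum_{j\ge k}d_{i,j}.
\]
Thus the left side is uniformly bounded, and its upper limit is at most
$C_\rho\Lip u(y)^r$. Replacing $r=p$ by $p+\eps_i$ costs at most a factor
$\Lambda^{\eps_i}\to1$. By Fatou's lemma and \eqref{eq:Lip}, we get
\eqref{eq:upper} for $u$. Consequently, for every Lipschitz $u\in N^{1,s}(X)$,
\[
\limsup_{i\to\infty}F_i(f,\Om)^{1/p}\le CE_p(u,\Om)^{1/p}+N^{1/p}\Vert f-u\Vert_{N^{1,s}}.
\]
Since $\Om$ is bounded, $E_p(\cdot,\Om)^{1/p}$ is a continuous seminorm on
$N^{1,s}(X)$. It remains to let $u\to f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Propositions \ref{prop:Phi} and \ref{prop:Psi} and Lemma \ref{lem:J},
\begin{equation}\label{eq:global}
\limsup_{i\to\infty}F_i(f,\Om)\le C(1+\kappa)E_p(f,X)
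\end{equation}
for $f\in N^{1,p}(X)$, and for $f\in\BV(X)$ if $p=1$. Lemma \ref{lem:approx} with
$s=p$ gives \eqref{eq:upper}.

Let $p=1$ and $f\in\BV(X)$, and let $U\supset\overline\Om$ be open. Take a
Lipschitz function $\psi\colon X\to[0,1]$ with compact support in $U$ and
$\psi=1$ on $\Om$. Take $u_m\in N^{1,1}_\loc(U)$ with $u_m\to f$ in
$L^1_\loc(U)$ and $\int_Ug_{u_m}\,d\mu\to\Vert Df\Vert(U)$. On $\Om$ we have
$f=\psi u_m+\psi(f-u_m)$. We apply \eqref{eq:upper} to the first term, and
\eqref{eq:global} and \eqref{eq:Leibniz} to the second, to get
\[
\limsup_{i\to\infty}F_i(f,\Om)\le C(1+\kappa)
\bigg(\int_Ug_{u_m}\,d\mu+\Vert Df\Vert(U)+\int_U|f-u_m|g_\psi\,d\mu\bigg).
\]
Let $m\to\infty$, and then take the infimum over $U$.
\end{proof}

\subsection{Upper bound of Theorem \ref{thm:s}}

\begin{proof}[Proof of Theorem \ref{thm:s}]
Put $r:=pq$. The $(r,s)$-Poincar\'e inequality holds for every $s\in(p,r)$ with
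$1/s\le1/r+1/Q_0$, and in the Ahlfors regular case we can take $Q_0=Q$. In the
following estimate the constants may also depend on $s$ and on the constants of
this inequality, whose dilation factor we again call $\lambda$.

Let $g$ be the minimal $s$-weak upper gradient of $f\in N^{1,s}(X)$, let
$H:=(\M g^s)^{1/s}$, and let
\[
h_i(y):=\bigg(\int_\Om\frac{|f(x)-f(y)|^r}{d(x,y)^r}\rho_i(x,y)\,d\mu(x)\bigg)^{1/r},\qquad y\in\Om.
\]
Fix $t>0$ and put $Y:=\{y\in\Om\colon H(y)\le t\}$. The weak $(1,1)$ inequality
gives $\mu(\{H>t\})\le Ct^{-s}\Vert g\Vert_{L^s}^s$ and, since $r>s$, also
$\int_YH^r\,d\mu\le Ct^{r-s}\Vert g\Vert_{L^s}^s$.

For each $j$, cover $Y$ by a family $\mathcal B_j$ of balls of radius $2^j$
centered in $Y$, such that the balls $3\lambda B$ have bounded overlap. For
$B\in\mathcal B_j$ we have $\fint_{3\lambda B}g^s\,d\mu\le t^s$. For a.e.\ $y\in B$
we have $A_j(y)\subset3B$ and, by telescoping, $|f(y)-f_{3B}|\le C2^jH(y)$. Using
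\eqref{eq:U} and the $(r,s)$-Poincar\'e inequality, we obtain
\begin{align*}
\int_Yh_i^r\,d\mu
&\le C\int_YH^r\,d\mu+C\sum_jd_{i,j}2^{-jr}\sum_{B\in\mathcal B_j}\int_{3B}|f-f_{3B}|^r\,d\mu\\
&\le C\int_YH^r\,d\mu+C\sum_jd_{i,j}\sum_{B\in\mathcal B_j}t^{r-s}\int_{3\lambda B}g^s\,d\mu
\le Ct^{r-s}\Vert g\Vert_{L^s}^s.
\end{align*}
By Chebyshev's inequality, $\mu(\{h_i>t\})\le Ct^{-s}\Vert g\Vert_{L^s}^s$ for all
$t>0$. Since $s>p$, it follows that
\[
\Phi_{p,q,i}(f,\Om)=\int_\Om h_i^p\,d\mu\le C\mu(\Om)^{1-p/s}\Vert g\Vert_{L^s}^p,
\]
and Lemma \ref{lem:approx} gives \eqref{eq:upper}.

Finally, let $\mu$ be Ahlfors $Q$-regular and $1/s>1/r+1/Q$. For $x_0\in\Om$, the
function $f:=(d(\cdot,x_0)^{-Q/r}-1)_+$ belongs to $N^{1,s}(X)$, because
$s(1+Q/r)<Q$. It is not in $L^r$ in any neighborhood of $x_0$. Hence
$\Phi_{p,q,i}(f,\Om)=\infty$ for all $i$, for the mollifiers of Corollary
\ref{cor:balls}.
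\end{proof}

\section{The Euclidean case}\label{sec:Rn}

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
Here $X=\R^n$, $N^{1,p}(X)=W^{1,p}(\R^n)$, and every function in $W^{1,p}(\Om)$
extends to $\R^n$. Conditions \eqref{eq:W} and \eqref{eq:U} hold. For
$f\in C_c^\infty(\R^n)$, both limit formulas follow from Taylor's formula and
bounded convergence. By density and the triangle inequality in one direction,
and Lemma \ref{lem:Baire} in the other, each formula holds on all of
$W^{1,p}(\Om)$ if and only if \eqref{eq:unif} holds for the corresponding
functional. Write
\[
\rho_{i,t}(h):=\fint_{B(h,t)}\rho_i(|z|)\,dz.
\]
We have $\int_{\R^n}\rho_{i,t}\,dh\le C$, so by H\"older's inequality,
\begin{equation}\label{eq:Holder}
\int_A\rho_{i,t}^{1/q}\,dh\le C|A|^{1/q'}\quad\text{for measurable }A\subset\R^n.
\end{equation}

\emph{Sufficiency.} In cases (1) and (3) we have $\limsup_i\alpha_i(\Om)<\infty$,
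and the condition for $\Psi_{p,i}$ says that $\limsup_i\beta_i(\Om)<\infty$. So
\eqref{eq:unif} follows from Propositions \ref{prop:Phi} and \ref{prop:Psi} and
Lemma \ref{lem:J}.

In case (2) it suffices, by Proposition \ref{prop:Phi}, to bound $\tau_i$ for
large $i$. Let $B$ and $w$ be as in \eqref{eq:tau}. After a translation,
$B=B(0,t)$ with $t=2^k$. Put $\Theta(y):=\int w(x)\rho_i(|x-y|)\,dx$. If
$x\in B\cap A_j(y)$ with $k\le j\le J$, then $\max\{t,|y|\}\le3\cdot2^j$. So the
expression in \eqref{eq:tau} is at most
\[
Ct^{p-n}\int_{\{|y|<2^{J+2}\}}\frac{\Theta(y)^{1/q}}{\max\{t,|y|\}^p}\,dy
\le Ct^{p-n}\int_{\{|h|<2^{J+3}\}}\bigg(\fint_{B(h,t)}\Theta\,dy\bigg)^{1/q}\frac{dh}{\max\{t,|h|\}^p},
\]
by Fubini's theorem and Jensen's inequality. Now
$\fint_{B(h,t)}\Theta\,dy\le Ct^n\rho_{i,2t}(h)$, and $p-n+n/q=0$ because $n=pq'$.
Thus the last expression is at most
\[
C\int_{\{|h|<2^{J+3}\}}\frac{\rho_{i,2t}(h)^{1/q}}{\max\{t,|h|\}^p}\,dh.
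\]
The region $8t<|h|<1$ contributes at most $C\Gamma_i$. By \eqref{eq:Holder}, the
regions $|h|\le8t$ and $1\le|h|<2^{J+3}$ contribute at most $C$ and $C2^{Jp}$,
respectively. Hence $\limsup_i\tau_i<\infty$.

\emph{Necessity.} Suppose that \eqref{eq:unif} holds for $\Phi_{p,q,i}$. We can
assume that $B(0,\delta)\subset\Om$ with $0<\delta<1$. For $0<t<\delta/4$, we test
with a $1/t$-Lipschitz function that equals $1$ on $B(0,t)$ and vanishes outside
$B(0,2t)$. This gives
\[
\int_{\{4t<|h|<\delta\}}\rho_{i,t}(h)^{1/q}\frac{dh}{|h|^p}\le CNt^{n/q'-p},\qquad i\ge N.
\]
If $n>pq'$, let $t\to0$. By Lebesgue's differentiation theorem and Fatou's lemma,
$\rho_i=0$ a.e.\ on $(0,\delta)$ for all $i\ge N$, contrary to \eqref{eq:radial}.
So $n\le pq'$. If $n=pq'$, then the same estimate, together with
\eqref{eq:Holder} for the region $\delta\le|h|<1$, gives
$\limsup_i\Gamma_i<\infty$.

It remains to obtain the summability condition in (3) and the condition for
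$\Psi_{p,i}$. By Remark \ref{rem:descent}, it is enough to verify
\eqref{eq:descent}, where now $L=1$ and $u(x)=|x-x_0|$. Let $x\in A_j(y)$, so that
$t:=|x-y|<2^{j+1}\le u(y)$. If the angle between $x-y$ and $x_0-y$ has cosine at
least $7/8$, then
\[
u(x)^2\le u(y)^2-\tfrac74u(y)t+t^2\le\big(u(y)-t/2\big)^2,
\]
and so $u(x)\le u(y)-2^{j-1}$. These directions make up a fixed positive
proportion of the sphere. Since $\rho_i$ is radial, \eqref{eq:descent} follows.
\end{proof}

\end{document}
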